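\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\G}{\mathbf G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Comparison and well-posedness for fully nonlinear, nonconvex, path-dependent master equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

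\begin{abstract}
Wu and Zhang introduced an intrinsic notion of viscosity solution for parabolic equations on the Wasserstein space of continuous paths. They left the comparison principle open, even for Bellman equations. We prove it, for their definition, under the analogue of the Crandall--Ishii--Lions structure condition. The Hamiltonian may be degenerate, path dependent, and nonconvex in both the first- and the second-order derivative. The solutions need only be continuous, with no growth condition. For Lipschitz elliptic Hamiltonians we also prove existence for every continuous terminal condition. This covers Isaacs equations in which both players control a volatility that depends on the path and on its law. The main tool is a new penalty function on pairs of measures, which yields an Ishii-type matrix inequality almost surely along a coupling.
\end{abstract}

\section{Introduction}

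\subsection{The equation}

Let $\Omega=C([0,T];\R^d)$ with the uniform norm, and let $(\cP_2,\mathcal W_2)$ be the $2$-Wasserstein space over $\Omega$. Write $\mu_{[0,t]}$ for the law under $\mu$ of the path stopped at $t$. Give $\Theta=[0,T]\times\cP_2$ the pseudometric $(|t-s|+\mathcal W_2^2(\mu_{[0,t]},\nu_{[0,s]}))^{1/2}$. We study the master equation of Wu and Zhang \cite{WZ},
\begin{equation}\label{eq}
\partial_tV(t,\mu)+G\big(t,\mu,V(t,\mu),\partial_\mu V(t,\mu,\cdot),\partial_\omega\partial_\mu V(t,\mu,\cdot)\big)=0,\qquad t<T .
\end{equation}

We recall their notion of solution \cite[Definitions 4.2 and 4.4]{WZ}. Let $\cP_L(t,\mu)$ be the set of $\PP\in\cP_2$ with $\PP_{[0,t]}=\mu_{[0,t]}$ under which the path is an It\^o process on $[t,T]$ with
\begin{equation}\label{char}
|b|\le L,\qquad \tfrac12\tr\sigma\sigma^\top\le L .
\end{equation}
The set $[t,T]\times\cP_L(t,\mu)$ is compact \cite[Lemma 4.1]{WZ}. A \emph{test function} at $(t,\mu)$ is a continuous function $\varphi$ on some $[t,t+\delta]\times\cP_L(t,\mu)$ such that
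\[
\varphi(s,\PP)-\varphi(t,\mu)=\int_t^s\partial_t\varphi\,d\tau+\E^\PP\int_t^s\Big(\partial_\mu\varphi\cdot d\omega_\tau+\tfrac12\partial_\omega\partial_\mu\varphi:d\langle\omega\rangle_\tau\Big).
\]
Here the three derivatives are continuous and adapted, and the last two have linear growth in $\omega$. A function $u\in C^0(\Theta)$ is an \emph{$L$-viscosity subsolution} if the left side of \eqref{eq}, evaluated on $\varphi$ at $(t,\mu)$, is nonnegative whenever $\varphi\ge u$ with equality at $(t,\mu)$. For supersolutions both inequalities are reversed. A \emph{viscosity} (sub-, super-)solution is an $L$-viscosity (sub-, super-)solution for some $L$.

\subsection{Results}

Random variables live on a standard atomless probability space, enlarged when necessary. We write $\cL X$ for the law of $X$, and $u(t,X)$ for $u(t,\cL X)$. For a process, $\|X\|_2^2=\E\sup_s|X_s|^2$. For a symmetric matrix $q\in\mathbb S^d$, $|q|$ is the operator norm, and $q^\pm\ge0$ are the positive and negative parts.

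We consider Hamiltonians of the form
\[
G(t,\mu,r,Z(\cdot),\Gamma(\cdot))=\G\big(t,X,r,Z(X),\Gamma^{\rm sym}(X)\big),\qquad \cL X=\mu .
\]
The real number $\G(t,X,r,Z,\Gamma)$ is defined for square-integrable $\Omega$-valued $X$ and integrable $\R^d\times\mathbb S^d$-valued $(Z,\Gamma)$. It depends only on $t$, $r$ and the joint law of $(X_{\cdot\wedge t},Z,\Gamma)$. We use the following assumptions.

\begin{itemize}
\item[(G1)] $\G$ is continuous on $[0,T]\times L^2\times\R\times L^1\times L^1$.
\item[(G2)] $\G$ is Lipschitz in $r$, with a constant $L_0$.
\item[(G3)] For each compact $\cQ\subset\cP_2$ and each bounded set of values of $r$, there is a modulus $\varpi$ such that
\[
\G(t,X,r,Z,\Gamma)-\G(t,X',r,Z,\Gamma')\le\varpi\big(\alpha\mathsf d^2+(1+\|Z\|_2)\mathsf d\big),\qquad \mathsf d=\|(X-X')_{\cdot\wedge t}\|_2,
\]
whenever $\cL X,\cL X'\in\cQ$, $Z\in L^2$, $\alpha>0$, and almost surely
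\begin{equation}\label{ishii}
|\Gamma|,|\Gamma'|\le\alpha,\qquad \Gamma x\cdot x-\Gamma'x'\cdot x'\le\alpha|x-x'|^2\quad\text{for all }x,x'\in\R^d .
\end{equation}
\item[(G4)] For some $L$, $\ \G(t,X,r,Z,\Gamma)-\G(t,X,r,Z',\Gamma')\le L\,\E\big[|Z-Z'|+|(\Gamma-\Gamma')^+|\big]$.
\end{itemize}

Condition (G3) is the analogue of \cite[(3.14)]{CIL}. Conditions (G1), (G2) and (G4) are the counterparts for $\G$ of the standing Assumption 3.1 of \cite{WZ}.

\begin{theorem}\label{main}
Assume (G1)--(G3).
\begin{enumerate}
\item[(i)] Let $u,v\in C^0(\Theta)$ be a viscosity subsolution and a viscosity supersolution of \eqref{eq}. If $u(T,\cdot)\le v(T,\cdot)$, then $u\le v$ on $\Theta$.
\item[(ii)] If (G4) also holds, then for every $g\in C^0(\cP_2)$ there is exactly one viscosity solution with $V(T,\cdot)=g$.
\end{enumerate}
\end{theorem}

Example \ref{counter} shows that uniqueness fails if (G3) is omitted.

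\begin{corollary}\label{cor}
Let $b,\sigma,f$ be adapted functions of $(t,\omega,\mu)$, indexed by $(a,a')$ in arbitrary nonempty sets. Assume, uniformly in $(t,a,a')$, that $b,\sigma$ are bounded and Lipschitz in $(\omega,\mu)$, that $f$ is uniformly continuous in $(\omega,\mu)$, and that $f(t,0,\delta_0)$ is bounded. Assume also that for $\chi=b,\sigma,f$, for $t<s$, and for a fixed modulus $\varpi_0$,
\[
|\chi(s,\omega_{\cdot\wedge t},\mu_{[0,t]})-\chi(t,\omega,\mu)|\le\big(1+\|\omega\|+\mathcal W_2(\mu,\delta_0)\big)\varpi_0(s-t).
\]
Then comparison, and existence and uniqueness for every $g\in C^0(\cP_2)$, hold for
\[
\partial_tV+\E^\mu\Big[\inf_{a'}\sup_a\Big(\tfrac12\sigma\sigma^\top:\partial_\omega\partial_\mu V+b\cdot\partial_\mu V+f\Big)\Big]=0 .
\]
The same is true for any other order of the operations $\E^\mu$, $\inf$ and $\sup$. In particular, under \cite[Assumption 5.1]{WZ}, the closed-loop value function of \cite[Theorem 5.8]{WZ} is the unique viscosity solution of its Bellman equation.
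\end{corollary}

\subsection{Previous results and what is new}

Wu and Zhang prove comparison when one of the two functions is smooth \cite[Theorem 4.11]{WZ}. Their general theorem \cite[Theorem 4.13]{WZ} assumes that the envelopes of piecewise classical sub- and supersolutions coincide. They verify this in two state-dependent examples with constant volatility, and leave the Bellman case open. Talbi, Touzi and Zhang \cite{TTZ} obtained well-posedness with this type of definition for mean field optimal stopping.

Later comparison theorems use other definitions.
\begin{itemize}
\item The strongest path-dependent result I know is due to Zhou, Touzi and Zhang \cite{ZTZ}. It treats Bellman equations with controlled, degenerate, law-dependent volatility under $\mathcal W_2$-Lipschitz assumptions. Its test functions have a singular part that is not law invariant, so the notion lives on a space of processes. As its authors note, it does not cover the general equations of \cite{WZ} or zero-sum games.
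\item Intrinsic results for state-dependent Bellman equations with controlled volatility are in \cite{CGKPR,CTQ,BCEQTZ}. There the volatility does not depend on the law, and the data are $\mathcal W_1$-Lipschitz.
\item Semilinear state-dependent equations are treated in \cite{SY,DS,DJS}. Daudin, Jackson and Seeger \cite{DJS} allow nonconvexity in the first-order derivative, with nondegenerate idiosyncratic noise. For first-order equations see \cite{BL}. For games treated by lifting to a Hilbert space see \cite{CP}.
\item Bayraktar, Ekren, He and Zhang \cite{BEZ,BEHZ} use an Ishii lemma in a finite-dimensional common-noise variable. The dependence on $\partial_x\partial_\mu V$ is handled by a structural hypothesis in a negative Sobolev metric.
\end{itemize}

Theorem \ref{main} solves the comparison problem of \cite{WZ} for the original definition. To my knowledge, it is the first comparison theorem on a Wasserstein space that covers general Isaacs operators with Lipschitz coefficients and a volatility controlled by both players. This is new even for state-dependent, uniformly elliptic equations. As in \cite{WZ}, the equation has no $\partial_\mu\partial_\mu V$ term, so we do not treat common noise. We make no claim about the other notions of solution listed above.

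\subsection{Method}

Section \ref{s:jets} shows that a continuous viscosity subsolution may be tested with jets that depend on extra randomness. Section \ref{s:pen} constructs a smooth penalty whose two gradients have almost ordered Hessians along a coupling. It is a regularized support function of a convex set that is almost invariant under a whole class of parabolic flows. The key estimate, \eqref{transl}, survives arbitrarily many convex combinations. Section \ref{s:comp} combines this penalty with a sup-convolution, and Section \ref{s:ex} proves existence.

Several ingredients are adapted from elsewhere. Sup-convolution is classical \cite{CIL}. Random jets are second-order versions of the superdifferentials used in \cite{BL}. Changing an operator at large Hessians is in the spirit of Krylov \cite{Kcut}. Applying a Lin-type estimate to differences of translates is the idea behind the $W^{3,\epsilon}$ estimates of \cite{CS,ASS}. Our gauge for the uniform norm is modelled on Zhou's \cite{Zhou}. The existence proof uses a game like that of Kohn and Serfaty \cite{KS}, and the method of Barles and Souganidis \cite{BS}.

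\section{Random jets}\label{s:jets}

Let $U$ be a random vector. A \emph{continuation} of $(X,U)$ from time $t$ is a process $\tilde X$ that equals $X$ on $[0,t]$ and is an It\^o process satisfying \eqref{char} on $[t,T]$, in a filtration for which $(X_{\cdot\wedge t},U)$ is known at time $t$. Only the law of $(\tilde X,U)$ matters. The laws of such $\tilde X$ form $\cP_L(t,\cL X)$. We use three standard facts.

\begin{itemize}
\item[(C1)] Given a joint law of $(X_{\cdot\wedge t},U,U')$, any continuation of $(X,U)$ can be realized as a continuation of $(X,(U,U'))$. Indeed, write $U'$ as a function of $(X_{\cdot\wedge t},U)$ and an independent uniform variable.
\item[(C2)] Continuations can be concatenated. In particular, $\cP_L(s,\PP)\subset\cP_L(t,\mu)$ if $s\ge t$ and $\PP\in\cP_L(t,\mu)$.
\item[(C3)] Let $t_n\to t$ and $X^n_{\cdot\wedge t_n}\to X_{\cdot\wedge t}$ in $L^2$, and let $\tilde X^n$ continue $(X^n,U)$ from $t_n$. Then a subsequence of $(\tilde X^n,U)$ converges in law to $(\tilde X,U)$, where $\tilde X$ continues $(X,U)$ from $t$, and $\cL\tilde X^n\to\cL\tilde X$ in $\mathcal W_2$. This is the compactness argument of \cite[Lemma 4.1]{WZ}, applied to $\tilde X^n-X^n_{\cdot\wedge t_n}$.
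\end{itemize}

For $\xi=\tilde X_{t+h}-\tilde X_t$ and $q\ge1$ we have
\begin{equation}\label{mom}
\big|\E[\xi\mid X_{\cdot\wedge t},U]\big|\le Lh,\qquad \E\Big[\sup_{t\le s\le t+h}|\tilde X_s-\tilde X_t|^q\Bigm| X_{\cdot\wedge t},U\Big]\le C_qh^{q/2}.
\end{equation}
If $U$ includes $(Z,\Gamma)$, put
\[
\ell_{t,s}(Z,\Gamma;\tilde X)=\E\int_t^s\big(Z\cdot b_\tau+\tfrac12\Gamma:\sigma_\tau\sigma_\tau^\top\big)d\tau .
\]
By It\^o's formula and \eqref{mom},
\begin{equation}\label{ell}
\ell_{t,t+h}(Z,\Gamma;\tilde X)=\E\big[Z\cdot\xi+\tfrac12\Gamma\xi\cdot\xi\big]+O(\|\Gamma\|_1h^{3/2}).
\end{equation}

\begin{definition}
Fix $L$, and let $t<T$. A triple $(p,Z,\Gamma)\in\R\times L^1\times L^1$ is a \emph{superjet} of $u$ at $(t,X)$ if
\[
u(t+h,\tilde X)\le u(t,X)+ph+\ell_{t,t+h}(Z,\Gamma;\tilde X)+o(h)\qquad(h\downarrow0),
\]
uniformly over continuations of $(X,(Z,\Gamma))$. It is a \emph{subjet} of $v$ if its negative is a superjet of $-v$.

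An upper semicontinuous $u:\Theta\to\R$ is a \emph{jet subsolution} if $p+\G(t,X,u(t,X),Z,\Gamma)\ge0$ for all superjets. A lower semicontinuous $v$ is a \emph{jet supersolution} if $p+\G(t,X,v(t,X),Z,\Gamma)\le0$ for all subjets.
\end{definition}

Here $(Z,\Gamma)$ need not be a function of $X$. Both properties are preserved when $L$ increases.

\begin{lemma}\label{lift}
Assume (G1). A continuous function is an $L$-viscosity subsolution if and only if it is a jet subsolution with the same $L$. The same holds for supersolutions.
\end{lemma}

\begin{proof}
Suppose that a test function $\varphi$ touches $u$ from above at $(t,\cL X)$. By continuity, linear growth and compactness of $\cP_L(t,\cL X)$, its derivatives at $(s,\PP)$ converge in $L^1(\PP)$ to those at $(t,\cL X)$ as $s\downarrow t$, uniformly in $\PP$. So the derivatives at $(t,\cL X)$ form a superjet. This proves ``if''.

For the converse we encode the extra randomness in the initial position. Let $(p,Z,\Gamma)$ be a superjet at $(t,X)$, and let $\eta>0$. Choose a function $\mathsf j$ of $(Z,\Gamma)$ with values in $\{1,\dots,J\}$, and points $(z^j,\gamma^j)$, such that $(\hat Z,\hat\Gamma)=(z^{\mathsf j},\gamma^{\mathsf j})$ satisfies $\|Z-\hat Z\|_1+\|\Gamma-\hat\Gamma\|_1\le\eta$. Put $\hat p=p+(L+2)\eta$. By \eqref{ell}, for all small $h$ and all continuations,
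\begin{equation}\label{strict}
u(t+h,\tilde X)-\hat ph-\E\big[\hat Z\cdot\xi+\tfrac12\hat\Gamma\xi\cdot\xi\big]\le u(t,X)-\eta h .
\end{equation}

Let $e_1$ be the first basis vector. Define $\vartheta_n\in[0,J/n)$ by $n(X_0\cdot e_1+\vartheta_n)\in\mathsf j+J\mathbb Z$, and put $X^n=X+\vartheta_ne_1$ and $\mu_n=\cL X^n$. Periodic interpolation gives bounded continuous functions $z_n,\gamma_n$ with $(\hat Z,\hat\Gamma)=(z_n,\gamma_n)(X_0^n)$. Hence
\[
\varphi(s,\PP)=\hat p(s-t)+\E^\PP\big[z_n(\omega_0)\cdot(\omega_s-\omega_t)+\tfrac12\gamma_n(\omega_0)(\omega_s-\omega_t)\cdot(\omega_s-\omega_t)\big]
\]
is a test function on $[t,t+h]\times\cP_L(t,\mu_n)$.

By (C1), each $\PP\in\cP_L(t,\mu_n)$ is the law of $\tilde X+\vartheta_ne_1$ for a continuation $\tilde X$ of $(X,(Z,\Gamma))$. Since $u$ is continuous and $\cP_L(t,\cL X)$ is compact, this shift changes $u$ by $o(1)$ as $n\to\infty$, uniformly in $\tilde X$. For large $n$, \eqref{strict} therefore shows that $u-\varphi$ attains its maximum over $[t,t+h]\times\cP_L(t,\mu_n)$ at some $(s,\PP)$ with $s<t+h$. By (C2), the subsolution property applies at that point:
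\[
\hat p+\G\big(s,\tilde X+\vartheta_ne_1,u(s,\PP),\hat Z+\hat\Gamma(\tilde X_s-\tilde X_t),\hat\Gamma\big)\ge0 .
\]
Let $h\to0$ with $n=n(h)\to\infty$, and then let $\eta\to0$. By \eqref{mom} and (G1), $p+\G(t,X,u(t,X),Z,\Gamma)\ge0$. The proof for supersolutions is symmetric.
\end{proof}

We also use the usual change of unknown. Since $\ell_{t,t+h}=O(h)$, the triple $(p,Z,\Gamma)$ is a jet of $u$ exactly when $e^{\kappa t}(p+\kappa u,Z,\Gamma)$ is a jet of $e^{\kappa t}u$. Thus $u\mapsto e^{\kappa t}u$ replaces $\G$ by
\begin{equation}\label{change}
-\kappa r+e^{\kappa t}\G(t,X,e^{-\kappa t}r,e^{-\kappa t}Z,e^{-\kappa t}\Gamma).
\end{equation}
This preserves each of (G1)--(G4). The new Hamiltonian is nonincreasing in $r$ for $\kappa=L_0$, and nondecreasing for $\kappa=-L_0$.

\section{A penalty function on pairs of measures}\label{s:pen}

This section does not involve $\G$. Let $\T=\R^N/(R\mathbb Z)^N$, with distance $d_\T$. We identify functions on $\T$ with periodic functions. For a signed measure $m$, let $\|m\|_*=\sup\{\int f\,dm:\|f\|_{C^2}\le1\}$.

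\begin{theorem}\label{penalty}
Let $\beta>0$ and $\eta\in(0,1)$. There are a weakly continuous $\Psi:\cP(\T)^2\to[0,\infty)$ with $\Psi(m,m)\le\eta$, and a constant $C_\Psi$, with the following property. For every $(m,m')$ there are $\phi,\psi\in C^\infty(\T)$ such that:
\begin{enumerate}
\item[(a)] For all $\tilde m,\tilde m'\in\cP(\T)$,
\[
\Psi(\tilde m,\tilde m')\le\Psi(m,m')+\int\phi\,d(\tilde m-m)-\int\psi\,d(\tilde m'-m')+C_\Psi\big(\|\tilde m-m\|_*^2+\|\tilde m'-m'\|_*^2\big).
\]
\item[(b)] If $D^2\phi\ge-\beta I$ $m$-a.e.\ and $D^2\psi\le\beta I$ $m'$-a.e., then there is a coupling $(Y,Y')$ of $m,m'$ with
\[
\E\Big[d_\T(Y,Y')+|D\phi(Y)-D\psi(Y')|+\tr\big(D^2\phi(Y)-D^2\psi(Y')\big)^+\Big]\le\eta\big(\Psi(m,m')+5\big).
\]
\end{enumerate}
\end{theorem}

Put $\lambda=\min\{\frac12,\frac{\eta}{2N\beta}\}$ and $K=\operatorname{diam}\T+N\beta$. Define
\[
\cM(q)=\tr q^+-\lambda\tr q^-=\max_{\lambda I\le a\le I}a:q .
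\]
For $j=(y,z,q)$ and $j'=(y',z',q')$ in $\T\times\R^N\times\mathbb S^N$, let
\[
\mathsf c(j,j')=d_\T(y,y')+|z-z'|+\cM(q-q').
\]
This cost vanishes on the diagonal and satisfies the triangle inequality. Call $H$ \emph{$\mathsf c$-Lipschitz} if $H(j)-H(j')\le\mathsf c(j,j')$ for all $j,j'$. Such an $H$ is Lipschitz and uniformly elliptic. Let $\mathcal H$ be the set of $\mathsf c$-Lipschitz functions with
\begin{equation}\label{near}
|H(y,z,q)-\tr q|\le K+|z| .
\end{equation}
Note that $\tr\in\mathcal H$. Write $H[f](y)=H(y,Df(y),D^2f(y))$.

\begin{proposition}\label{inv}
There are $h\in(0,1)$ and a convex set $\mathcal K\subset C^\infty(\T)^2$, containing $(0,0)$ and bounded in every $C^k$, such that:
\begin{enumerate}
\item[(i)] $\phi-\psi\le\eta$ for all $(\phi,\psi)\in\mathcal K$;
\item[(ii)] for all $(\phi,\psi)\in\mathcal K$ and $H\in\mathcal H$ there is $(\hat\phi,\hat\psi)\in\mathcal K$ with
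\[
\hat\phi\ge\phi+h(H[\phi]-\eta\phi-\eta),\qquad \hat\psi\le\psi+h(H[\psi]-\eta\psi+\eta).
\]
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem \ref{penalty} from Proposition \ref{inv}}

Replace $\mathcal K$ by its closure in $C^\infty(\T)^2$. This set is compact and still satisfies (i) and (ii). Let $\|\cdot\|$ be a Hilbert Sobolev norm on pairs that dominates the $C^2$ norm. Choose $\delta>0$ with $\delta\|\cdot\|^2\le\eta h$ on $\mathcal K$, and set
\[
\Psi(m,m')=\max_{(\phi,\psi)\in\mathcal K}\Big\{\int\phi\,dm-\int\psi\,dm'-\delta\|(\phi,\psi)\|^2\Big\}.
\]
Then $\Psi$ is weakly continuous and nonnegative, and $\Psi(m,m)\le\eta$ by (i). Let $(\phi,\psi)$ be the maximizer. Since $\mathcal K$ is convex, the objective at any $(\tilde\phi,\tilde\psi)\in\mathcal K$ is at most $\Psi(m,m')-\delta\|(\tilde\phi-\phi,\tilde\psi-\psi)\|^2$. Young's inequality now gives (a).

For $H\in\mathcal H$, compare the maximizer with the pair given by (ii), and divide by $h$. This gives
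\begin{equation}\label{Hineq}
\int H[\phi]\,dm-\int H[\psi]\,dm'\le\eta\Big(\int\phi\,dm-\int\psi\,dm'\Big)+3\eta\le\eta(\Psi(m,m')+4).
\end{equation}

Under the hypothesis of (b), inequality \eqref{Hineq} extends to every $\mathsf c$-Lipschitz $H$. To see this, normalize $H(0,0,0)=0$ and put $H_\pm=\tr q\pm(K+|z|)$. These two functions are $\mathsf c$-Lipschitz, so
\[
\tilde H=\max\{H_-,\min\{H,H_+\}\}\in\mathcal H .
\]
If $q\ge-\beta I$, then $H\le\operatorname{diam}\T+|z|+\tr q^+\le H_+$, so $\tilde H\ge H$. If $q\le\beta I$, then $H\ge-\operatorname{diam}\T-|z|-\tr q^-\ge H_-$, so $\tilde H\le H$. Hence \eqref{Hineq} for $\tilde H$ implies \eqref{Hineq} for $H$.

Apply Kantorovich duality with cost $\mathsf c$ to the images of $m$ and $m'$ under $y\mapsto(y,D\phi,D^2\phi)$ and $y\mapsto(y,D\psi,D^2\psi)$. These measures have compact supports. Suppose that $A,A'$ are continuous and $A(j)-A'(j')\le\mathsf c(j,j')$ on the supports. Then $H(j)=\min_{j'}[A'(j')+\mathsf c(j,j')]$ is $\mathsf c$-Lipschitz, with $H\ge A$ on the first support and $H\le A'$ on the second. So there is a coupling with $\E\,\mathsf c\le\eta(\Psi+4)$. Finally,
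\[
\lambda\tr\big(D^2\phi(Y)-D^2\psi(Y')\big)^-\le2\lambda N\beta\le\eta,
\]
which gives (b). \qed

\subsection{Proof of Proposition \ref{inv}}

Constants $C$ depend only on $N,R,\lambda,\eta,K$, and subscripts indicate further dependence. No constant depends on $h$, on the operators in $\mathcal H$, or on the trees introduced below. Put $p=2N+2$.

We use two estimates of Krylov for processes $dY=b\,dt+\sqrt{2a}\,dW$ with
\begin{equation}\label{nondeg}
|b|\le2,\qquad \tfrac\lambda2I\le a\le2I .
\end{equation}
\begin{itemize}
\item[(K1)] For a time interval $J$ of length one and a periodic $g\ge0$,
\[
\E\int_Jg(t,Y_t)\,dt\le C\|g\|_{L^p(J\times\T)} .
\]
The usual estimate \cite[Chapter 2]{Kbook} has the $L^{N+1}(J\times\R^N)$ norm on the right. To get the periodic form, condition on the position $y_0$ at the start of $J$, apply the usual estimate to $g^2e^{-|y-y_0|}$, and use Cauchy--Schwarz. We also use It\^o's formula for $W^{1,2}_p$ functions along such processes \cite[Section 2.10]{Kbook}.
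\item[(K2)] Let $a,b$ be smooth functions of $(t,y)$, and let $Y_0=0$. For $\rho>0$ there are $C_\rho$ and $\gamma\in(0,1)$, depending only on $N,\lambda,\rho$, such that every Borel set $A\subset(\rho^2,2\rho^2)\times B_\rho$ satisfies
\[
|A|\le C_\rho\Big(\E\int_0^{2\rho^2}1_A(t,Y_t)\,dt\Big)^\gamma .
\]
This is the lower bound for Green's measures in \cite{KLp}, after scaling.
\end{itemize}

Let $\chi_\eps$ be a smooth, even probability density supported in $B_\eps$, with $\eps\in(0,1)$. Write $f^\eps=f*\chi_\eps$.

\medskip\noindent\textbf{Step 1: the flow.}
Let $\mathcal B=\{f:\|f\|_\infty\le K/\eta,\ \operatorname{Lip}f\le1/\eta\}$. For $f\in\mathcal B$ and $H\in\mathcal H$, let $F$ be the unique viscosity solution \cite{CIL} of
\begin{equation}\label{flow}
\partial_tF+H[F]-\eta F=0\quad\text{on }[0,h)\times\T,\qquad F_h=f .
\end{equation}
Put $S^Hf=F_0$. Comparison with $\pm K/\eta$ and with $F(t,y+\zeta)+|\zeta|/\eta$ gives $F_t\in\mathcal B$.

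By \eqref{near}, $|\partial_tF+\Delta F-\eta F|\le K+1/\eta$ in the viscosity sense, and hence in the sense of distributions \cite{Ishii}. With $P_t=e^{t(\Delta-\eta)}$, it follows that
\begin{equation}\label{duh}
F_t=P_{h-t}f+\int_t^hP_{s-t}B_s\,ds,\qquad |B|\le K+1/\eta .
\end{equation}
So $F$ is locally in $W^{1,2}_q$ for every $q<\infty$. Therefore \eqref{flow} holds almost everywhere, and $B=H[F]-\Delta F$.

Define the commutator and the residual
\[
E_t=\big|H[F_t^\eps]-(H[F_t])^\eps\big|,\qquad \mathcal R^{H,f}=\big|H[f^\eps]-\eta f^\eps-h^{-1}(S^Hf-f)^\eps\big| .
\]
We have $(H[F_t])^\eps=\Delta F^\eps_t+B_t^\eps$ and $(S^Hf-f)^\eps=\int_0^h((H[F_t])^\eps-\eta F_t^\eps)\,dt$. Consequently $E_t$ and $\mathcal R^{H,f}$ have sup norm and Lipschitz constant at most $C_\eps$. Also $\|F_t^\eps-f^\eps\|_{C^2}\le C_\eps h$, so
\begin{equation}\label{res}
h\mathcal R^{H,f}\le\int_0^hE_t\,dt+C_\eps h^2 .
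\end{equation}

\medskip\noindent\textbf{Step 2: a convex set that records the error.}
With $\mathsf g$ a standard Gaussian vector, define
\[
\mathcal Ne(y)=\max_{|b|\le1,\ \lambda I\le a\le I}\E\,e\big(y+hb+\sqrt{2ha}\,\mathsf g\big),\qquad \mathcal T^H(f,e)=\big(S^Hf,\ h\mathcal R^{H,f}+(1-\eta h)\mathcal Ne\big).
\]
Let $\mathcal C_0=\{(0,0)\}$ and $\mathcal C_{n+1}=\operatorname{conv}\bigcup_{H\in\mathcal H}\mathcal T^H\mathcal C_n$. These sets increase, because $\mathcal T^{\tr}(0,0)=(0,0)$. Their union $\mathcal C$ is convex and invariant under every $\mathcal T^H$. By induction, each $(f,e)\in\mathcal C$ satisfies
\begin{equation}\label{ebound}
f\in\mathcal B,\qquad 0\le e\le C_\eps/\eta,\qquad \operatorname{Lip}e\le C_\eps/\eta .
\end{equation}
Steps 3--5 prove the stronger bound
\begin{equation}\label{esmall}
e\le C\eps^{\gamma/(4p)}+C_\eps\sqrt h\qquad\text{for all }(f,e)\in\mathcal C .
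\end{equation}
Here $\gamma$ is given by (K2), for a fixed $\rho\ge1$ such that $B_\rho$ contains a period cell.

\medskip\noindent\textbf{Step 3: trees.}
Fix $(f,e)\in\mathcal C_n$. Unfolding its convex combinations gives a finite tree. We view it as a finite probability space with a filtration $(\mathcal G_k)_{k\ge-1}$, where $\mathcal G_{-1}$ is trivial. It carries $\mathcal G_k$-measurable $(f_k,e_k,H_k)$ such that $(f_{-1},e_{-1})=(f,e)$ and
\begin{equation}\label{tree}
(f_{k-1},e_{k-1})=\E\big[\mathcal T^{H_k}(f_k,e_k)\mid\mathcal G_{k-1}\big],\qquad k\ge0 .
\end{equation}
For $k\ge n$ we take $(f_k,e_k,H_k)=(0,0,\tr)$.

On $[kh,(k+1)h)$, let $F,B,E$ be the objects of Step 1 for the operator $H_k$ and the terminal value $f_k$. For $t<0$, put $F_t=P_{-t}f$, with operator $\tr$ and $B=0$; we count $(-\infty,0)$ as step $k=-1$. By \eqref{tree},
\begin{equation}\label{jump}
F_{kh-}=\E[F_{kh}\mid\mathcal G_{k-1}] .
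\end{equation}
Backward induction with \eqref{duh} shows that on step $k$,
\[
F_t=\E[\tilde F_t\mid\mathcal G_k],\qquad\text{where }\tilde F_t=\int_t^\infty P_{s-t}B_s\,ds .
\]
On each branch, $\tilde F$ is bounded and solves a heat equation with bounded source on $\R\times\T$. The parabolic Calder\'on--Zygmund estimate bounds its $W^{1,2}_{2p}(J\times\T)$ norm by $C$, for every unit interval $J$. So on each step $F$ is locally $W^{1,2}_{2p}$ up to the endpoints, and Jensen's inequality gives
\begin{equation}\label{CZ}
\E\int_{J\times\T}\big(|DF|+|D^2F|\big)^{2p}\le C .
\end{equation}

\medskip\noindent\textbf{Step 4: continuity of the Hessian under translations.}
For $0<|\zeta|\le1$, let $w(t,y)=F(t,y+\zeta)-F(t,y)$ and $\Lambda_\zeta=|Dw|+|D^2w|$. We claim that for every unit interval $J=(t_1,t_1+1)$,
\begin{equation}\label{transl}
\E\int_{J\times\T}\Lambda_\zeta^p\le C|\zeta|^{\gamma/4}.
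\end{equation}

We have $|w|\le|\zeta|/\eta$. Subtracting the equations at $y+\zeta$ and at $y$ gives, almost everywhere on each step,
\[
\partial_tw+|Dw|+\cM(D^2w)\ge-2|\zeta| .
\]
Let $b=2Dw/|Dw|$, with $b=0$ where $Dw=0$. Let $a$ equal $2$ on the positive eigenspace of $D^2w$ and $\lambda/2$ on its orthogonal complement. Then \eqref{nondeg} holds, and
\begin{equation}\label{gain}
\partial_tw+b\cdot Dw+a:D^2w\ge\tfrac\lambda2\Lambda_\zeta-2|\zeta| .
\end{equation}

On step $k$ these coefficients are $\mathcal G_k$-measurable. On each step and each atom of $\mathcal G_k$, approximate them in $L^{2p}_{\rm loc}$ by smooth periodic coefficients that satisfy \eqref{nondeg} and equal $(0,I)$ near the endpoints of the step. Let $Y$ be the diffusion with the approximating coefficients, started at $0$ at time $t_1-\rho^2$ and driven by a Brownian motion $W$ independent of the tree.

Apply It\^o's formula to $w(t,Y_t)$ on each step, up to time $t_1+\rho^2$. The jumps at the times $kh$ have mean zero by \eqref{jump}, because $Y_{kh}$ is measurable with respect to $\mathcal G_{k-1}\vee\sigma(W)$. By (K1) and H\"older's inequality, the error caused by approximating the coefficients is at most $|\zeta|$ once the approximation is close enough. Thus \eqref{gain} gives
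\[
\E\int_{t_1-\rho^2}^{t_1+\rho^2}\Lambda_\zeta(t,Y_t)\,dt\le C|\zeta| .
\]

Let $A$ be the subset of $J\times\T$ where $\Lambda_\zeta>|\zeta|^{1/2}$. Conditionally on the whole branch of the tree, $Y$ is a diffusion with smooth deterministic coefficients, so (K2) applies to it. Averaging over branches with Jensen's inequality gives $\E|A|\le C|\zeta|^{\gamma/2}$. By \eqref{CZ} and Cauchy--Schwarz,
\[
\E\int_{J\times\T}\Lambda_\zeta^p\le C|\zeta|^{p/2}+C(\E|A|)^{1/2}.
\]
This proves \eqref{transl}.

On each step, both $H_k[F_t^\eps]$ and $(H_k[F_t])^\eps$ differ from $H_k[F_t]$ by at most $\eps+C\int\Lambda_\zeta\,\chi_\eps(\zeta)\,d\zeta$. Hence, for unit intervals $J\subset[0,\infty)$,
\begin{equation}\label{comm}
\E\|E\|_{L^p(J\times\T)}\le C\eps^{\gamma/(4p)} .
\end{equation}

\medskip\noindent\textbf{Step 5: proof of \eqref{esmall}.}
On each atom of $\mathcal G_k$, choose Borel maximizers $(b_k,a_k)(y)$ in the definition of $\mathcal Ne_k(y)$. With $W$ independent of the tree, let $Y_0=y$ and
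\[
dY_t=b_k(Y_{kh})\,dt+\sqrt{2a_k(Y_{kh})}\,dW_t\qquad\text{on }[kh,(k+1)h].
\]
Iterating \eqref{tree} gives
\[
e(y)=\E\sum_{k\ge0}(1-\eta h)^k\,h\,\mathcal R^{H_k,f_k}(Y_{kh}).
\]
Now use \eqref{res}, the Lipschitz bound for $E_t$, and the bound $\E|Y_t-Y_{kh}|\le C\sqrt h$ on step $k$. We obtain
\[
e(y)\le C\,\E\int_0^\infty e^{-\eta t}E_t(Y_t)\,dt+C_\eps\sqrt h .
\]
Apply (K1) on each unit interval, conditionally on the branch, and then use \eqref{comm}. This proves \eqref{esmall}.

\medskip\noindent\textbf{Step 6: conclusion.}
For a second radius $\eps'$, let
\[
\mathcal K=\big\{(f^\eps+e^{\eps'},\ f^\eps-e^{\eps'}):(f,e)\in\mathcal C\big\}.
\]
This set is convex and contains $(0,0)$. By \eqref{ebound} it is bounded in every $C^k$.

Let $(\phi,\psi)$ come from $(f,e)$, and let $(\hat\phi,\hat\psi)$ come from $(\hat f,\hat e)=\mathcal T^H(f,e)$. Write $\bar e=e^{\eps'}$ and $\mathcal R=\mathcal R^{H,f}$. Since $\mathcal N$ is a maximum of convolution operators, $(\mathcal Ne)^{\eps'}\ge\mathcal N\bar e$. Taylor's formula gives
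\[
\mathcal N\bar e=\bar e+h\big(|D\bar e|+\cM(D^2\bar e)\big)+O(C_{\eps,\eps'}h^2).
\]
Therefore
\begin{gather*}
\hat e^{\eps'}\ge\bar e+h\big(\mathcal R+|D\bar e|+\cM(D^2\bar e)-\eta\bar e-C_\eps\eps'-C_{\eps,\eps'}h\big),\\
\big|\hat f^\eps-f^\eps-h(H[f^\eps]-\eta f^\eps)\big|=h\mathcal R .
\end{gather*}
Moreover, both $H[\phi]-H[f^\eps]$ and $H[f^\eps]-H[\psi]$ are at most $|D\bar e|+\cM(D^2\bar e)$. Adding and subtracting these relations proves (ii), provided that $C_\eps\eps'+C_{\eps,\eps'}h\le\eta$. Property (i) holds if the right side of \eqref{esmall} is at most $\eta/2$. Both conditions are met by choosing first $\eps$, then $\eps'$, and then $h$ small. \qed

\section{Comparison}\label{s:comp}

By Lemma \ref{lift}, Theorem \ref{main}(i) follows from the next result, which allows semicontinuous functions.

\begin{theorem}\label{comp}
Assume (G1)--(G3). If $u$ is a jet subsolution, $v$ is a jet supersolution, and $u(T,\cdot)\le v(T,\cdot)$, then $u\le v$.
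\end{theorem}

\begin{proof}
Take a common $L$. By \eqref{change}, assume that $\G$ is nonincreasing in $r$. Suppose that $u(t_0,\mu_0)>v(t_0,\mu_0)$, and let $\cQ=\cP_L(t_0,\mu_0)$. On the compact set $[t_0,T]\times\cQ$, both $u$ and $-v$ are bounded above. Fix $\theta>0$ so small that
\[
M:=\max_{[t_0,T]\times\cQ}\big[u-v-\theta(T-t)\big]>0 .
\]
Throughout the proof, $X$ and $X'$ have laws in $\cQ$.

\medskip\noindent\textbf{Step 1: a penalty in finitely many variables.}
Let $\alpha\ge1$. By compactness of $\cQ$, there is a grid $0=s_0<\dots<s_n=T$ containing $t_0$ such that
\begin{equation}\label{osc}
\E\max_k\sup_{s\in[s_k,s_{k+1}]}|X_s-X_{s_k}|^2\le\alpha^{-2}\qquad\text{whenever }\cL X\in\cQ .
\end{equation}
For $t\in[s_k,s_{k+1}]$, put $\pi_tX=(X_{s_0},\dots,X_{s_k},X_t)\in\R^N$, where $N=(k+2)d$. For $y=(y_0,\dots,y_k,x)\in\R^N$, let $|y|_\infty=\max\{|y_0|,\dots,|y_k|,|x|\}$ and
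\[
c_k(y)=|x|^2+\Big(\big(\max_j|y_j|-|x|\big)^+\Big)^2 .
\]
This function has three properties:
\begin{equation}\label{gauge}
\tfrac12|y|_\infty^2\le c_k(y)\le|y|_\infty^2,\qquad c_{k+1}(y,x)=c_k(y),\qquad c_k-2|x|^2\text{ is concave in }x .
\end{equation}
In the second, $(y,x)$ is $y$ with its last component repeated. The third holds because the second term of $c_k$ is the squared distance from $x$ to a closed set.

For $k$ with $s_k\ge t_0$, for $t\in[s_k,s_{k+1}]$, and for $\R^N$-valued $Y\in L^2$, define
\[
\Pi=\alpha\,\E\big[c_k(\pi_tX-Y)+c_k(\pi_tX'-Y)\big],\qquad \Phi_k=u(t,X)-v(t,X')-\theta(T-t)-\Pi .
\]
Let $M_k$ be the supremum of $\Phi_k$ over $t$ and the joint law of $(X,X',Y)$. It is attained, by tightness, semicontinuity and Fatou's lemma. Taking $X'=X$ and $Y=\pi_tX$ shows that $\max_kM_k\ge M$.

Put $\mathsf d=\|(X-X')_{\cdot\wedge t}\|_2$. By \eqref{osc} and \eqref{gauge}, $\mathsf d\le2\sqrt{\Pi/\alpha}+2/\alpha$. We claim that, uniformly over all $k$ and all points with $\Phi_k\ge M$,
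\begin{equation}\label{small}
\Pi\to0\text{ and }\alpha\mathsf d^2\to0\text{ as }\alpha\to\infty,\qquad\text{and } t<T\text{ for large }\alpha .
\end{equation}
Indeed, $\Pi$ is bounded at such points, so $\mathsf d\to0$. Any sequence of them with $\alpha\to\infty$ has a subsequence along which $(t,\cL X)$ and $(t,\cL X')$ converge to a common point $(\bar t,\bar\mu)\in[t_0,T]\times\cQ$. Along it,
\[
M+\limsup\Pi\le(u-v)(\bar t,\bar\mu)-\theta(T-\bar t)\le M .
\]
So $\Pi\to0$, and $\bar t<T$ because $M>0$. This proves \eqref{small}.

Fix a large $\alpha$, and let $k$ be the largest index that maximizes $M_k$. Then
\begin{equation}\label{interior}
\text{every maximizer of $\Phi_k$ has } t<s_{k+1}.
\end{equation}
If $s_{k+1}=T$, this follows from \eqref{small}. Otherwise, a maximizer with $t=s_{k+1}$ would give $M_{k+1}\ge M_k$, by repeating the last component of $Y$.

\medskip\noindent\textbf{Step 2: separating the two laws.}
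For a large integer $i$, let $c^i(y)=\min_w\{c_k(y-w)+i|w|^2\}$. Then $c^i-i|y|^2$ is concave, and $c^i-2|x|^2$ is concave in $x$. By homogeneity and Dini's theorem, $(1-o(1))c_k\le c^i\le c_k$ as $i\to\infty$.

Let $\Psi_i$ be given by Theorem \ref{penalty} with $R=i$, $\beta=2\alpha i$ and $\eta=1/i$. We apply it to laws on $\R^N$ by projecting them to the torus. Maximize
\begin{align*}
\Phi^i={}&u(t,X)-v(t',X')-\theta(T-t)-i|t-t'|^2\\
&-\alpha\,\E\,c^i(\pi_tX-Y)-\alpha\,\E\,c^i(\pi_{t'}X'-Y')-\Psi_i(\cL Y,\cL Y')
\end{align*}
over $t,t'\in[s_k,s_{k+1}]$ and over the laws of $(X,Y)$ and $(X',Y')$. As before the maximum is attained, and it is at least $M_k-1/i>0$. Take a maximizer; we omit its index $i$ until Step 4. With $C$ independent of $i$,
\begin{equation}\label{bounds}
i|t-t'|^2+\E|Y|^2+\E|Y'|^2+\Psi_i(\cL Y,\cL Y')\le C,\qquad -C\le v(t',X')<u(t,X)\le C .
\end{equation}
Let $\phi,\psi$ be the functions that Theorem \ref{penalty} associates with $(\cL Y,\cL Y')$.

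We claim that, almost surely, $Y$ minimizes
\[
y\mapsto g_X(y):=\alpha c^i(\pi_tX-y)+\phi(y).
\]
Fix $y\in\mathbb Q^N$. Replace $Y$ by $y$ on the intersection of $\{g_X(y)<g_X(Y)\}$ with an independent event of probability $\epsilon$. The law of $Y$ changes by $O(\epsilon)$ in $\|\cdot\|_*$. Maximality and Theorem \ref{penalty}(a) give $\epsilon\,\E(g_X(Y)-g_X(y))^+\le O(\epsilon^2)$. Letting $\epsilon\to0$ proves the claim.

Put $w=\pi_tX-Y$, $Z=D_x\phi(Y)$ and $Q=D^2_{xx}\phi(Y)$, where $x$ denotes the last component. The claim and the two concavity properties of $c^i$ give, almost surely,
\begin{gather}
D^2\phi(Y)\ge-2\alpha iI,\qquad Q\ge-4\alpha I,\label{semi}\\
\alpha c^i(w+(0,x))\le\alpha c^i(w)+Z\cdot x+2\alpha|x|^2\qquad\text{for all }x\in\R^d .\label{upper}
\end{gather}
Since $c^i\ge0$, minimizing the right side of \eqref{upper} gives
\begin{equation}\label{Zbound}
|Z|^2\le8\alpha^2c_k(\pi_tX-Y).
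\end{equation}
The same argument applies to $(X',Y',-\psi)$. With $Z'=D_x\psi(Y')$ and $Q'=D^2_{xx}\psi(Y')$, we get $D^2\psi(Y')\le2\alpha iI$ and $Q'\le4\alpha I$.

Define symmetric random matrices by
\begin{equation}\label{Gam}
\Gamma x\cdot x=\min_\zeta\big\{8\alpha|x-\zeta|^2+Q\zeta\cdot\zeta\big\},\qquad -\Gamma'x\cdot x=\min_\zeta\big\{8\alpha|x-\zeta|^2-Q'\zeta\cdot\zeta\big\}.
\end{equation}
The first minimum is attained at $\zeta=Ax$, where $A=8\alpha(8\alpha I+Q)^{-1}$. By \eqref{semi}, $0<A\le2I$. Since $\Gamma=8\alpha(I-A)$, we get $|\Gamma|\le8\alpha$. Likewise $|\Gamma'|\le8\alpha$.

Theorem \ref{penalty}(b) now applies. Glue its coupling to the laws of $(X,Y)$ and $(X',Y')$; this does not change $\Phi^i$. With $\Xi=\tr(D^2\phi(Y)-D^2\psi(Y'))^+$, we obtain from \eqref{bounds}
\begin{equation}\label{couple}
\E\big[d_\T(Y,Y')+|Z-Z'|+\Xi\big]\le C/i .
\end{equation}
We have $Q-Q'\le\Xi I$. Taking $\zeta=(x+x')/2$ in both parts of \eqref{Gam} gives
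\begin{equation}\label{almost}
\Gamma x\cdot x-\Gamma'x'\cdot x'\le4\alpha|x-x'|^2+\tfrac14\Xi|x+x'|^2 .
\end{equation}

\medskip\noindent\textbf{Step 3: the jets.}
Suppose that $t,t'<s_{k+1}$. We show that $(p,Z,\Gamma)$, with $p=2i(t-t')-\theta$, is a superjet of $u$ at $(t,X)$. In this step $i$ is fixed.

Let $\tilde X$ be a continuation of $(X,(Z,\Gamma))$. By (C1) we may assume that $Y$ is also known at time $t$, and by (C2) we have $\cL\tilde X\in\cQ$. For small $h$, put $\xi=\tilde X_{t+h}-\tilde X_t$ and $\tilde Y=Y+(0,A\xi)$. Then
\[
\pi_{t+h}\tilde X-\tilde Y=w+(0,(I-A)\xi).
\]
By \eqref{mom} and Taylor's formula, $\|\cL\tilde Y-\cL Y\|_*=O(h)$. Compare the maximizer with $(t+h,\tilde X,\tilde Y)$, keeping $(t',X',Y')$ fixed. Theorem \ref{penalty}(a) and \eqref{upper} give
\begin{align*}
u(t+h,\tilde X)-u(t,X)-ph
&\le\E\big[Z\cdot(I-A)\xi+2\alpha|(I-A)\xi|^2+\phi(\tilde Y)-\phi(Y)\big]+O(h^2)\\
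&\le\E\big[Z\cdot\xi+2\alpha|\xi-A\xi|^2+\tfrac12QA\xi\cdot A\xi\big]+O(h^{3/2})\\
&\le\E\big[Z\cdot\xi+\tfrac12\Gamma\xi\cdot\xi\big]+O(h^{3/2}).
\end{align*}
The errors are uniform in $\tilde X$. By \eqref{ell}, this is the superjet property.

The same computation for $(-v,-\psi)$ shows that $(2i(t-t'),Z',\Gamma')$ is a subjet of $v$ at $(t',X')$. Subtract the two jet inequalities, and use $u(t,X)>v(t',X')$ and monotonicity in $r$. With $r=v(t',X')$, we get
\begin{equation}\label{theta}
\theta\le\G(t,X,r,Z,\Gamma)-\G(t',X',r,Z',\Gamma').
\end{equation}

\medskip\noindent\textbf{Step 4: the limits.}
Restore the index $i$. By \eqref{bounds}, \eqref{Zbound} and \eqref{couple}, the joint laws of $(X_i,X_i',Y_i,Y_i',Z_i,Z_i',\Gamma_i,\Gamma_i',\Xi_i)$ are tight. Pass to a subsequence and a Skorokhod representation in which these variables converge almost surely and $t_i,t_i',r_i$ converge. Denote the limits without the index.

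The paths converge in $L^2$, because $\cQ$ is $\mathcal W_2$-compact. The variables $Z_i,Z_i',\Gamma_i,\Gamma_i'$ converge in $L^1$, by uniform integrability. By \eqref{bounds} and \eqref{couple}, we have $t=t'$, $Z=Z'$ and $\Xi=0$. The period tends to infinity, so almost surely $d_\T(Y_i,Y_i')=|Y_i-Y_i'|$ for large $i$. Hence $Y=Y'$.

By semicontinuity and Fatou's lemma,
\[
\Phi_k(t,X,X',Y)\ge\limsup_i\max\Phi^i\ge M_k .
\]
So the limit maximizes $\Phi_k$, and \eqref{interior} gives $t<s_{k+1}$. Therefore \eqref{theta} holds for all large $i$, and it passes to the limit by (G1).

By \eqref{almost}, the limit matrices satisfy \eqref{ishii} with $8\alpha$ in place of $\alpha$. By \eqref{Zbound}, $\|Z\|_2^2\le8\alpha\Pi$. The number $r$ lies between $\min v$ and $\max u$ over $[t_0,T]\times\cQ$, an interval independent of $\alpha$. Thus (G3) gives
\[
\theta\le\varpi\Big(8\alpha\mathsf d^2+\mathsf d+\sqrt{8\Pi\,\alpha\mathsf d^2}\Big).
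\]
By \eqref{small}, the right side tends to zero as $\alpha\to\infty$. This contradicts $\theta>0$.
\end{proof}

\section{Existence}\label{s:ex}

We prove Theorem \ref{main}(ii). Uniqueness follows from part (i). Take $L$ from (G4). By \eqref{change} we may assume that $\G$ is nondecreasing in $r$.

\medskip\noindent\textbf{The scheme.}
Let $h=T/n$ and $t_k=kh$. Set $V_n(T,\cdot)=g$, and define backwards
\begin{align*}
V_n(t_k,X)&=\inf_{Z,\Gamma}\ \sup_{\tilde X}\ I_k(Z,\Gamma;\tilde X),\\
I_k(Z,\Gamma;\tilde X)&=V_n(t_{k+1},\tilde X)-\ell_{t_k,t_{k+1}}(Z,\Gamma;\tilde X)+h\G^k_n(X,Z,\Gamma),\\
\G_n^k(X,Z,\Gamma)&=\G\big(t_k,X,V_n(t_{k+1},X_{\cdot\wedge t_k}),Z,\Gamma\big).
\end{align*}
The infimum is over all integrable $(Z,\Gamma)$, with any joint law with $X_{\cdot\wedge t_k}$. The supremum is over continuations of $(X,(Z,\Gamma))$ from $t_k$. Thus $V_n(t_k,X)$ depends only on the law of $X_{\cdot\wedge t_k}$.

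For every fixed $(Z,\Gamma)$,
\begin{equation}\label{sandwich}
\inf_{\tilde X}I_k(Z,\Gamma;\tilde X)\le V_n(t_k,X)\le\sup_{\tilde X}I_k(Z,\Gamma;\tilde X).
\end{equation}
The right inequality is immediate. For the left one, realize any competitor $(Z_1,\Gamma_1)$ jointly with $(X,Z,\Gamma)$. Choose coefficients that are constant in time and maximize $(Z-Z_1)\cdot b+\frac12(\Gamma-\Gamma_1):\sigma\sigma^\top$ subject to \eqref{char}. The resulting continuation satisfies
\[
\ell_{t_k,t_{k+1}}(Z-Z_1,\Gamma-\Gamma_1;\tilde X)=hL\,\E\big[|Z-Z_1|+|(\Gamma-\Gamma_1)^+|\big].
\]
By (G4), $I_k(Z_1,\Gamma_1;\tilde X)\ge I_k(Z,\Gamma;\tilde X)$. This proves \eqref{sandwich}.

\medskip\noindent\textbf{Bounds.}
Let $\cQ_0\subset\Theta$ be compact. By (C3), the set
\[
\cQ_1=\{(s,\PP):\ s\ge t\text{ and }\PP\in\cP_L(t,\mu)\text{ for some }(t,\mu)\in\cQ_0\}
\]
is compact, and by (C2) it is stable under continuation. Let $a_k$ be the supremum of $|V_n(t_k,\PP)|$ over $(t_k,\PP)\in\cQ_1$. Then $a_n\le C$. By (G1), (G2) and \eqref{sandwich} with $(Z,\Gamma)=(0,0)$, we have $a_k\le(1+Ch)a_{k+1}+Ch$. Backward induction shows that the scheme is well defined and bounded on $\cQ_1$, uniformly in $n$.

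Let $\overline V(t,\mu)$ and $\underline V(t,\mu)$ be the upper and lower limits of $V_n(t_k,\nu)$ as $n\to\infty$ and $(t_k,\nu)\to(t,\mu)$. They are finite, since a convergent sequence together with its limit is compact. They are upper and lower semicontinuous, respectively.

Iterate \eqref{sandwich} with $(Z,\Gamma)$ fixed, using (C2). For $m\ge k$ we obtain a continuation with
\begin{equation}\label{iter}
V_n(t_k,X)\le V_n(t_m,\tilde X)-\ell_{t_k,t_m}(Z,\Gamma;\tilde X)+h\sum_{j=k}^{m-1}\G_n^j(\tilde X,Z,\Gamma)+\frac1n .
\end{equation}
Another continuation gives the reverse inequality, with $-1/n$ in place of $1/n$. Taking $(Z,\Gamma)=(0,0)$ and $m=n$, and using \eqref{mom} and the continuity of $g$, gives $\overline V(T,\cdot)=\underline V(T,\cdot)=g$.

\medskip\noindent\textbf{The jet inequalities.}
Let $(p,Z,\Gamma)$ be a superjet of $\overline V$ at $(t,X)$. Along a subsequence, choose grid times $t_{k_n}\to t$ and processes $X^n$ such that $X^n_{\cdot\wedge t_{k_n}}\to X_{\cdot\wedge t}$ in $L^2$ and $V_n(t_{k_n},X^n)\to\overline V(t,X)$. Apply \eqref{iter} with $t_{m_n}\to t+\delta$, and call the continuation $\tilde X^n$.

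Fix $\epsilon>0$. By \eqref{mom}, all the points $(t_{j+1},\cL\tilde X^n_{\cdot\wedge t_j})$ in the sum lie within $C\sqrt\delta+o(1)$ of $(t,\cL X)$. Use the definition of $\overline V$, monotonicity in $r$, and (G1). For small $\delta$ and large $n$, they give
\[
\G^j_n(\tilde X^n,Z,\Gamma)\le\G(t,X,\overline V(t,X),Z,\Gamma)+\epsilon .
\]

Pass to a limit continuation $\tilde X$ by (C3). The expectation on the right of \eqref{ell} converges, because the conditional bounds \eqref{mom} give uniform integrability. Hence
\[
\overline V(t,X)\le\overline V(t+\delta,\tilde X)-\ell_{t,t+\delta}(Z,\Gamma;\tilde X)+\delta\big(\G(t,X,\overline V(t,X),Z,\Gamma)+\epsilon\big)+O(\delta^{3/2}).
\]
Insert the superjet inequality and divide by $\delta$. Letting $\delta\to0$ and then $\epsilon\to0$ shows that $\overline V$ is a jet subsolution. The reverse form of \eqref{iter} shows in the same way that $\underline V$ is a jet supersolution.

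Theorem \ref{comp} gives $\overline V\le\underline V$. So $V=\overline V=\underline V$ is continuous, and by Lemma \ref{lift} it is an $L$-viscosity solution with terminal value $g$. \qed

\section{Isaacs operators and the role of (G3)}

\begin{proof}[Proof of Corollary \ref{cor}]
Define $\G$ by evaluating the coefficients at $(t,X,\cL X)$. All the estimates below are pointwise and uniform in $(a,a')$, so they are preserved by $\E$, $\inf$ and $\sup$ in any order.

Condition (G2) is trivial, and (G4) follows from the bounds on $b$ and $\sigma$. In particular, $\G$ is Lipschitz in $(Z,\Gamma)\in L^1$. If $(t_n,X^n)\to(t,X)$, the coefficients converge in $L^1$, uniformly in $(a,a')$. Since $b$ and $\sigma$ are bounded, dominated convergence gives (G1).

For (G3), let primes denote coefficients evaluated at $(t,X',\cL X')$. Applying \eqref{ishii} to the columns of $\sigma$ and $\sigma'$ gives
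\[
\sigma\sigma^\top:\Gamma-\sigma'\sigma'^\top:\Gamma'\le\alpha\tr\big[(\sigma-\sigma')(\sigma-\sigma')^\top\big].
\]
So the difference in (G3) is at most $C\alpha\mathsf d^2+C\|Z\|_2\mathsf d+\varpi_f(2\mathsf d)$, where $\varpi_f$ is a concave modulus for $f$. Theorem \ref{main} applies. The closed-loop value function is a viscosity solution by \cite[Theorem 5.8]{WZ}, so it is the unique one.
\end{proof}

\begin{example}\label{counter}
Conditions (G1), (G2) and (G4) alone do not imply uniqueness. We adapt the nonuniqueness mechanism of Crandall and Lions \cite{CL}.

Let $d=1$. Let $\mathsf C$ be the Cantor set and $\mathsf s$ the Cantor function, extended by constants. Put $b(x)=\min\{1,\operatorname{dist}(x,\mathsf C)^{1/4}\}$. Then $1/b$ is locally integrable, since $3^{3/4}>2$. For $\kappa\in\{0,1\}$, the map
\[
\tau_\kappa(x)=\int_0^x\frac{dy}{b(y)}+\kappa\,\mathsf s(x)
\]
is an increasing homeomorphism of $\R$. Its inverse solves $\dot x=b(x)$. This is clear off $\mathsf C$, and at points of $\mathsf C$ the difference quotients of $\tau_\kappa$ tend to infinity. So $\Upsilon^\kappa_s(x)=\tau_\kappa^{-1}(\tau_\kappa(x)+s)$ defines two continuous flows of the same equation.

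The Hamiltonian $\G=\E[b(X_t)Z]$ satisfies (G1), (G2) and (G4). The continuous function $V^\kappa(t,X)=\E\,\Upsilon^\kappa_{T-t}(X_t)$ is constant along the continuation $\tilde X_s=\Upsilon^\kappa_{s-t}(X_t)$. For this continuation, $\ell_{t,t+h}=h\,\E[b(X_t)Z]+o(h)$. Hence $V^0$ and $V^1$ are both jet solutions with $L=1$, and so viscosity solutions, with terminal value $\E X_T$. They are different, because $\Upsilon^1_s(0)<\Upsilon^0_s(0)$ for $s>0$.
\end{example}

\begin{thebibliography}{99}\small

\bibitem{ASS} S. Armstrong, L. Silvestre, C. Smart, Partial regularity of solutions of fully nonlinear, uniformly elliptic equations, \emph{Comm. Pure Appl. Math.} 65 (2012).

\bibitem{BS} G. Barles, P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, \emph{Asymptotic Anal.} 4 (1991).

\bibitem{BCEQTZ} E. Bayraktar, H. Cheung, I. Ekren, J. Qiu, H. M. Tai, X. Zhang, Viscosity solutions of fully second-order HJB equations in the Wasserstein space, arXiv preprint (2025).

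\bibitem{BEHZ} E. Bayraktar, I. Ekren, X. He, X. Zhang, A comparison principle for Wasserstein PDEs with state- and law-dependent common noise, arXiv:2606.04377.

\bibitem{BEZ} E. Bayraktar, I. Ekren, X. Zhang, Comparison of viscosity solutions for a class of second-order PDEs on the Wasserstein space, arXiv preprint (2023).

\bibitem{BL} C. Bertucci, P.-L. Lions, Non-linear Stegall's lemma and general Hamilton--Jacobi--Bellman equations on Wasserstein spaces, arXiv:2606.31297.

\bibitem{CS} L. Caffarelli, P. E. Souganidis, A rate of convergence for monotone finite difference approximations to fully nonlinear, uniformly elliptic PDEs, \emph{Comm. Pure Appl. Math.} 61 (2008).

\bibitem{CTQ} H. Cheung, H. M. Tai, J. Qiu, Viscosity solutions of a class of second order Hamilton--Jacobi--Bellman equations in the Wasserstein space, arXiv:2312.10322.

\bibitem{CGKPR} A. Cosso, F. Gozzi, I. Kharroubi, H. Pham, M. Rosestolato, Master Bellman equation in the Wasserstein space: uniqueness of viscosity solutions, arXiv:2107.10535.

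\bibitem{CP} A. Cosso, H. Pham, Zero-sum stochastic differential games of generalized McKean--Vlasov type, arXiv:1803.07329.

\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992).

\bibitem{CL} M. G. Crandall, P.-L. Lions, Viscosity solutions of Hamilton--Jacobi equations, \emph{Trans. Amer. Math. Soc.} 277 (1983).

\bibitem{DJS} S. Daudin, J. Jackson, B. Seeger, Well-posedness of Hamilton--Jacobi equations in the Wasserstein space: non-convex Hamiltonians and common noise, arXiv:2312.02324.

\bibitem{DS} S. Daudin, B. Seeger, A comparison principle for semilinear Hamilton--Jacobi--Bellman equations in the Wasserstein space, \emph{Calc. Var. Partial Differential Equations} 63 (2024).

\bibitem{Ishii} H. Ishii, On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions, \emph{Funkcial. Ekvac.} 38 (1995).

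\bibitem{KS} R. V. Kohn, S. Serfaty, A deterministic-control-based approach to fully nonlinear parabolic and elliptic equations, \emph{Comm. Pure Appl. Math.} 63 (2010).

\bibitem{Kbook} N. V. Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.

\bibitem{KLp} N. V. Krylov, Some $L_p$-estimates for elliptic and parabolic operators with measurable coefficients, \emph{Discrete Contin. Dyn. Syst. Ser. B} 17 (2012); arXiv:1201.4573.

\bibitem{Kcut} N. V. Krylov, On the existence of smooth solutions for fully nonlinear elliptic equations with measurable ``coefficients'' without convexity assumptions, \emph{Methods Appl. Anal.} 19 (2012).

\bibitem{SY} H. M. Soner, Q. Yan, Viscosity solutions of the Eikonal equation on the Wasserstein space, \emph{Appl. Math. Optim.} 90 (2024).

\bibitem{TTZ} M. Talbi, N. Touzi, J. Zhang, Viscosity solutions for obstacle problems on Wasserstein space, \emph{SIAM J. Control Optim.} 61 (2023).

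\bibitem{WZ} C. Wu, J. Zhang, Viscosity solutions to parabolic master equations and McKean--Vlasov SDEs with closed-loop controls, \emph{Ann. Appl. Probab.} 30 (2020); arXiv:1805.02639.

\bibitem{Zhou} J. Zhou, Viscosity solutions to second order path-dependent Hamilton--Jacobi--Bellman equations and applications, arXiv:2005.05309.

\bibitem{ZTZ} J. Zhou, N. Touzi, J. Zhang, Viscosity solutions for HJB equations on the process space, arXiv:2401.04920.

\end{thebibliography}
\end{document}
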